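\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title[A universal dimension in Novikov's problem]{The chaotic directions of a typical triply periodic function: a universal Hausdorff dimension}
\author{Claude}
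\date{Autonomous unpublished manuscript}

\begin{abstract}
In S.\,P.~Novikov's problem on the plane sections of the level surfaces of a triply periodic function $f$, the directions with chaotic sections form a fractal $\cE(f)$. Its dimension has been computed for the $\mu$-cube, where $\cE(f)$ is described by the Levitt--Yoccoz (Rauzy) gasket.
We prove that, for typical smooth functions of genus three, the Hausdorff dimension of $\cE(f)$ does not depend on the function. There is a constant $\delta$ such that $\dimH\cE(f)=\delta$ for almost every $f$ of genus three that has a stability zone with a non-degenerate boundary point. This applies, for instance, to almost every small perturbation of $\cos x+\cos y+\cos z$.
In arbitrary genus, $\delta$ is the exact dimension of the part of $\cE(f)$ carried by non-degenerate components of genus three, and so it is a lower bound for $\dimH\cE(f)$.
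The constant is $\dimH\cX-2$, where $\cX\subset\RP^4$ is an explicit set of pairs of partial rotations of the circle.
\end{abstract}

\maketitle

\section{Introduction}

The Levitt--Yoccoz gasket is the chaotic set of one very symmetric polyhedron. In this article we identify the set that plays its role for typical smooth functions.

\subsection*{The Novikov problem}
Let $f$ be a smooth function on $\T^3=\R^3/\Z^3$, let $c$ be a regular value and let $M_c=f^{-1}(c)$. A direction $H\in\RP^2$, represented by a unit vector, defines the \textbf{height} $h(x)=H\cdot x$ and the group of periods $P=h(\Z^3)$. The planes $h=\mathrm{const}$ cut out a foliation on $M_c$, and Novikov's problem is to describe its unbounded leaves. The direction is \textbf{totally irrational} if $P$ has rank $3$. The other directions lie on countably many lines and play no role here.

The singular points of the foliation are the critical points of $h$ on $M_c$. Their heights are defined modulo $P$, and a \textbf{coincidence} is a pair of distinct critical points with the same height. A saddle is \textbf{positive} or \textbf{negative} according to the sign of $\nabla f\cdot H$. Remove from $M_c$ the critical points and the leaves that join critical points. The components that contain no closed leaf are the \textbf{minimal components}; each of their leaves is dense in them. The \textbf{rank} of a subsurface is the rank of the image of its first homology in $\Z^3$.

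\begin{lettertheorem}[Dynnikov~\cite{Dyn97,Dyn99}]\label{thm:dyn}
If $H$ is totally irrational, every minimal component has either genus $1$ and rank $2$, or genus at least $3$ and rank $3$.
\end{lettertheorem}

In the first case the leaves lie in straight strips; such directions form the \textbf{stability zones}. In the second case the leaves are \textbf{chaotic}. We write $\cE(f)$ for the set of totally irrational directions that are chaotic for some regular level of $f$. We say that $f$ has \textbf{genus three} if no component of a regular level has larger genus. This is the first case in which chaos occurs.

\subsection*{Earlier work on the dimension}
Novikov conjectured that $1<\dimH\cE(f)<2$ when there is more than one stability zone~\cite{MN04,DD09}. De Leo and Dynnikov~\cite{DD09} showed that for the $\mu$-cube the chaotic set is described by the Levitt--Yoccoz gasket. The dimension of this gasket is less than $2$~\cite{AHS16} and equals an affinity exponent~\cite{JLPX,Jur26}, and De Leo~\cite{DL26} proved that it is $1.6853\ldots$ For smooth functions there are numerical studies (see~\cite{DLsurvey}), and a proof that $\cE(f)$ has measure zero has been announced for even functions (see~\cite{Mal24}). To our knowledge, nothing has been proved about how $\dimH\cE(f)$ depends on $f$.

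The method used for the $\mu$-cube does not apply to a smooth function. The saddles move with $H$, the zones have curved sides, and $\cE(f)$ is not generated by a projective iterated function system. One might expect its dimension to vary with $f$, as that of a non-linear Cantor set usually varies with the maps.

\subsection*{Main result 1: a universal dimension}
Let $z=(t,b,\ell,x,y)$, with $0<b<t$, $\ell>0$ and $\ell\le x,y\le t-\ell$. Let $G(z)$ be the graph with vertex set $\R/t\Z=[0,t)$ and edges
\[
 s\sim s+b\quad\text{for }s\in[\ell,t),\qquad\qquad x+s\sim y+s\quad\text{for }s\in[0,\ell).
\]
So $G(z)$ is the graph of a rotation from which an arc of edges of length $\ell$ has been removed, and to which a \textbf{bridge} of the same length has been added. Pseudogroups of this kind were first studied by Levitt~\cite{Lev93}. We call \textbf{Levitt set} the set $\cX$ of the $z$ with rationally independent coordinates for which $G(z)$ has no finite component. We regard it as a subset of $\RP^4$, use the chart $t=1$, and put
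\[
 \delta=\dimH\cX-2 .
\]

Let $\cP$ be the space of trigonometric polynomials of a fixed degree, so large that $3$-jets can be prescribed at any six distinct points. A statement holds for \textbf{almost every} $f$ if, for every smooth $f_0$, it holds for $f_0+s$ for Lebesgue-almost every $s\in\cP$. This is prevalence in the sense of~\cite{HSY92}. It also gives statements about almost every analytic function and almost every trigonometric polynomial of large degree.

In Dynnikov's theory, the boundary of a stability zone of a generic function is the locus where two cylinders of closed leaves, of opposite types, collapse at the same level~\cite{Dyn99,MN19}. A \textbf{simple edge} is a non-degenerate point of this kind (Definition~\ref{def:edge}). Having a simple edge is thus the generic form of having more than one zone. We take it as our hypothesis, and our proofs do not use its genericity.

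\begin{theorem}\label{thm:main}
For almost every function $f$ of genus three that has a simple edge,
\[
 \dimH\cE(f)=\delta .
\]
In particular, this holds for almost every $f$ close to $\cos2\pi x+\cos2\pi y+\cos2\pi z$.
\end{theorem}

Masur and Smillie~\cite{MS91} proved a statement of the same kind for the non-ergodic directions of almost every flat surface in a component of a stratum. In that setting the parameter space carries an ergodic action of $SL_2(\R)$. We have no such action on functions. Instead, we show that near a simple edge $\cE(f)$ is a slice of $\cX$ by a smooth surface. This surface crosses ever finer grids of small copies of $\cX$, and we combine a slicing estimate, uniform over these copies, with the Lebesgue density theorem.

\subsection*{Main result 2: functions of any genus}
Let $\cE_3(f)\subset\cE(f)$ be the set of directions for which some regular level has a minimal component of genus $3$, only non-degenerate critical points, and no coincidence.

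\begin{theorem}\label{thm:local}
For almost every $f$ we have $\dimH\cE_3(f)\le\delta$, and $\dimH(\cE_3(f)\cap U)=\delta$ for every open set $U\subset\RP^2$ that contains a simple edge. Hence $\dimH\cE(f)\ge\delta$ for almost every $f$ with a simple edge.
\end{theorem}

\subsection*{Main result 3: a normal form}
The upper bounds rest on the following statement, valid for every smooth $f$.

\begin{theorem}\label{thm:normal}
Let $H\in\cE_3(f)$. There are linearly independent $v_1,v_2,v_3\in\Z^3$ and a point $z=(t,b,\ell,x,y)$ such that $G(z)$ has no finite component,
\[
 (t,\ b,\ y-x)=\bigl(h(v_1),\,h(v_2),\,h(v_3)\bigr),
\]
and four distinct saddles of the chaotic level have heights $0,\ell,x,x+\ell$ modulo $P$, up to a common constant.
\end{theorem}

The reduction of the genus three case to systems of three partial isometries is due to Dynnikov~\cite{Dyn08} (see also~\cite{Skr12}), and the moves we use are those of the Rips machine~\cite{GLP94,BF95}. We give a complete proof because we need this particular family, which is the one seen from an edge, and because we need its parameters to be heights of saddles. The Levitt--Yoccoz gasket appears in the same family, on the plane $x=\ell$, $y=t-\ell$, where the four saddles merge in pairs.

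\subsection*{What is not proved}
We show that $\delta\ge\frac32$, because the slicing argument needs $\delta>1$. We do not compute $\delta$, compare it with $1.6853\ldots$, or prove that $\delta<2$. By Theorem~\ref{thm:main}, Novikov's conjecture for almost every function of that theorem is equivalent to this last inequality. We do not bound the contribution of components of genus greater than $3$. Even functions form a null set and are not covered.

\subsection*{Organization}
Section~\ref{sec:levitt} describes the self-similarity of $\cX$. Section~\ref{sec:heights} bounds the sets of directions at which the heights of the saddles satisfy given conditions. Section~\ref{sec:normal} proves Theorem~\ref{thm:normal} and the upper bounds. Section~\ref{sec:edges} studies simple edges and proves Theorems~\ref{thm:main} and~\ref{thm:local}. The letter $C$ denotes positive constants.

\section{The Levitt set}\label{sec:levitt}

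In this section we construct small projective copies of $\cX$ inside $\cX$, and we use them to show that $\dimH\cX>3$.

Let $m,n,m',n'$ be integers with $0<m<n\le n'<2n$ and $m'n-mn'=1$, and let $0\le k,k'<n$. For $z=(t,b,\ell,x,y)$ put
\[
 T=n'b+n(t-b),\qquad B=m'b+m(t-b),\qquad R(z)=(T,\ B,\ \ell,\ x-kB,\ y-k'B),
\]
with the last two entries reduced modulo $T$. We will only use $R$ when these entries lie in $[\ell,T-\ell]$. Since $nB-mT=b$, in the chart we have
\begin{equation}\label{eq:R}
 R(z)=\Bigl(\frac mn,\ 0,\ -\frac{km}n,\ -\frac{k'm}n\Bigr)+\frac1T\Bigl(\frac bn,\ \ell,\ x-\frac kn\,b,\ y-\frac{k'}n\,b\Bigr),
\end{equation}
the last two coordinates being taken modulo $1$.

\begin{lemma}\label{lem:R}
$G(z)$ is obtained from $G(R(z))$ by contracting disjoint finite paths, each with at least $n$ vertices, that cover all the vertices. Hence $z\in\cX$ implies $R(z)\in\cX$.
\end{lemma}

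\begin{proof}
Modulo $T$ we have $nB=b$ and $n'B=b-t$. So the first return of the rotation by $B$ to $J=[0,t)$ is the rotation of $\R/t\Z$ by $b$, with return times $n$ and $n'$. The missing edges start in $J$. Hence every vertex outside $J$ is joined by a path to its next visit to $J$, and we contract these paths. Since $k,k'<n$, the vertices $x+s-kB$ and $y+s-k'B$ go to $x+s$ and $y+s$. Finally, $R$ is given by an invertible integer matrix, so it preserves rational independence.
\end{proof}

The next bound parallels the lower bound $\frac32$ for the gasket in~\cite{JLPX}.

\begin{proposition}\label{prop:32}
$\dimH\cX\ge\frac72$, that is, $\delta\ge\frac32$.
\end{proposition}

\begin{proof}
Let $\kappa=\frac1{100}$, and let $\mathcal B$ be the box of the $\zeta=(\beta,\lambda,\xi,\upsilon)$ with $0\le\lambda\le\kappa$ and with $\beta,\xi,\upsilon$ within $\kappa$ of $\frac12$. Define $w(\zeta)=(t,b,\ell,x,y)$ by
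\[
 b=6+\upsilon-\xi,\quad t=b+1,\quad \ell=1-\lambda,\quad x=2-\xi,\quad y=x+2+\beta .
\]
In $G(w(\zeta))$ contract the edges $s\sim s-1$, $1\le s<t$, and move the origin to $x+\ell$. The vertex set becomes $\R/\Z$ and the bridge becomes the rotation by $\beta$ on $[\lambda,1)$. The edges $s\sim s+b$, $\ell\le s<1$, become a bridge from $\xi$ to $\upsilon$. So the result is $G(\zeta)$.

Let $Q$ be large. Consider the maps $\varphi=R\circ w$ for which $Q\le n\le2Q$ and the three numbers $m/n$, $-km/n$, $-k'm/n$ are within $\kappa/2$ of $\frac12$ modulo $1$. There are at least $Q^4/C$ of them. By~\eqref{eq:R} they are contractions of $\mathcal B$ into $\mathcal B\cap\{\lambda>0\}$; let $\Lambda$ be their attractor. A finite component of $G(\varphi(\zeta))$ gives a strictly smaller one of $G(\zeta)$. By descent, $G(\zeta)$ has no finite component for $\zeta\in\Lambda$. Rational hyperplanes have dimension $3$, so it suffices to prove $\dimH\Lambda\ge\frac72-o(1)$ as $Q\to\infty$.

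Call a line \emph{steep} if $|d\beta|,|d\lambda|\ge\frac1{20}|d\zeta|$ along it. We claim that the projective map $\varphi^{-1}$ sends steep lines that meet $\varphi(\mathcal B)$ to steep lines. The first coordinate of $\varphi(\zeta)$ has differential $db/T^2$, so along a steep line all its coordinates have differential $O(|db|/Q^2)$. Since $dT=n'db$, differentiating the other three coordinates gives, up to errors $O(|db|/Q)$,
\[
 d\lambda=-\frac{(1-\lambda)n'}T\,db,\qquad d\xi=-\frac{(2-\xi)n'+k}T\,db,\qquad d\beta=\frac{(2+\beta)n'+k'-k}T\,db ,
\]
and $d\upsilon=db+d\xi$. Here $6n'\le T\le7.1\,n'$. So $|d\beta|,|d\lambda|\ge|db|/8$ and $|d\zeta|\le2|db|$, which proves the claim. The same holds on a slightly larger box.

A \emph{$(\rho,\theta)$-needle}, $\rho\le\theta$, is the $\rho$-neighbourhood of a steep segment of length $\theta$. Let $\rho\le1/(CQ)$. On the level sets of the first coordinate, $\varphi^{-1}$ is affine with norm $O(Q)$, and steep lines are uniformly transverse to these level sets. So $\varphi^{-1}$ sends the part of the needle in $\varphi(\mathcal B)$ into a $(CQ\rho,CQ^2\theta)$-needle.

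By~\eqref{eq:R}, $\varphi(\mathcal B)$ lies within $C/Q$ of $(m/n,0,-km/n,-k'm/n)$, and within $C/Q^2$ of it in the first coordinate. The fractions $m/n$ are $1/(4Q^2)$-separated, and a steep line stays within $C/Q$ of $\{\lambda=0\}$ for a length $O(1/Q)$. So the needle meets at most $C\bigl(1+Q^2\min(\theta,1/Q)\bigr)$ of the sets $\varphi(\mathcal B)$.

Let $\mu$ be the Bernoulli measure on $\Lambda$ with equal weights. A ball of radius $r$ lies in an $(r,r)$-needle, and we apply these estimates repeatedly. Let $N$ and $N'$ be the largest integers with $(CQ^2)^Nr\le1$ and $(CQ)^{N'}r\le1$. Each needle has at most $C$ successors in the first $N$ steps, and at most $CQ$ in the next $N'-N$. So the ball has measure at most $C^{N'}Q^{N'-N}Q^{-4N'}$. As $r\to0$ and then $Q\to\infty$, we have $Q^N=r^{-1/2+o(1)}$ and $Q^{N'}=r^{-1+o(1)}$. The measure of the ball is therefore at most $r^{7/2-o(1)}$.
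\end{proof}

We will also use more general graphs. A \textbf{band system} consists of finitely many compact intervals, with disjoint union $D$, and finitely many \textbf{bands}. A band is a translation between two compact subintervals, its \textbf{bases}, whose length is its \textbf{width}. The graph of the system has vertex set $D$, and an edge from each point of a base to its translate.

\begin{lettertheorem}[see~{\cite[\S\S3 and 6]{GLP94}}]\label{thm:GLP}
Let $\nu(s)\le\infty$ be the number of vertices of the component of $s$. Then
\[
 \int_D\frac{ds}{\nu(s)}\ \ge\ |D|-\sum\text{widths},
\]
with equality if and only if almost every component is a tree. Outside a null set, the finite values of $\nu$ are bounded.
\end{lettertheorem}

For $z\in\cX$ both sides vanish. A cycle of $G(z)$ would persist under small shifts to the right. Hence all components of $G(z)$ are infinite trees.

\section{The heights of the saddles}\label{sec:heights}

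In this section we show that a chaotic component forces a linear relation among heights, and that for almost every $f$ conditions on heights have the expected codimension. A \textbf{relation} is an equation $\sum n_jh(p_j)\in P$ among critical points $p_j$ of one level, with integers $n_j$ of sum zero, not all zero. Relations are independent if their vectors $(n_j)$ are. A \textbf{fold} is a critical point of type $u^2+v^3$; topologically it is a regular point of the foliation.

\begin{lemma}\label{lem:inc}
Let $j\le6$. To $j$ critical points $p_1,\dots,p_j\in\R^3$ of a regular level $M_c$, distinct modulo $\Z^3$, associate the following data: $H$, the differences $h(p_i)-h(p_1)$, and the second and third derivatives of $f$ at the $p_i$. Let $A$ be a set of such data of Hausdorff codimension $\sigma\le3$. Then, for almost every $f$, the pairs $(H,c)$ that have a tuple with data in $A$ form a set of dimension at most $3-\sigma$.
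\end{lemma}

\begin{proof}
For fixed $H,c,p_1,\dots,p_j$, the conditions $f(p_i)=c$ and $\nabla f(p_i)\parallel H$ are $3j$ independent affine equations in $s\in\cP$. So the tuples $(s,H,c,p_1,\dots,p_j)$ form a manifold of dimension $\dim\cP+3$. On it $H$, the $p_i$ and the higher derivatives vary freely, so the map to the data is a submersion. The preimage of $A$ has dimension at most $\dim\cP+3-\sigma$. By~\cite[Thm.~7.7]{Mat95}, its fibre over almost every $s$ has dimension at most $3-\sigma$.
\end{proof}

A saddle is \textbf{inner} for a minimal component $S$ if all its four separatrices lie in $S$. Collapse each end of $S$ to a point. If the $j$-th end has $2k_j$ prongs, the Poincar\'e--Hopf formula reads $\sum(k_j-1)=2g-2$. An inner saddle contributes $1$, and an end bounded by a single saddle loop contributes $0$. If $H$ is totally irrational and there is no coincidence, every saddle connection is a loop and a closed plane curve. A component of genus $g$ then has $2g-2$ inner saddles.

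The idea of the next lemma is Dynnikov's~\cite{Dyn99}.

\begin{lemma}\label{lem:balance}
Let $H$ be totally irrational, and let all critical points of $M_c$ be non-degenerate or folds. The heights $h_j$ of the ends of a minimal component $S$ satisfy $\sum n_jh_j\in P$, for integers $n_j$ of sum zero. Here $n_j=\pm1$ at an inner saddle, and $n_j=0$ at an end bounded by a single saddle loop.
\end{lemma}

\begin{proof}
Let $\theta\colon S\to\R/2\pi\Z$ be the direction of the oriented leaves in their planes, and let $n_j$ be the degree of $\theta$ around the $j$-th end. These degrees have sum zero, and the degree at a saddle is $\pm1$. Near a saddle loop, a leaf that goes around the loop has the same total turning as one that passes on the other side of the saddle: for orthogonal separatrices, $-\frac\pi2+\frac{3\pi}2-\frac\pi2=\frac\pi2$. So $n_j=0$ there.

Let $\lambda_i$ be the lengths of the intervals of the first return map to a short transversal, and let $\gamma_i$ be the return loops. The cycle $\sum\lambda_i\gamma_i$ is Poincar\'e dual to the class of $dh$ relative to the ends. The class of $d\theta/2\pi$ is dual to an integer chain whose boundary has coefficients $n_j$. Hence
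\[
 \frac1{2\pi}\sum\lambda_i\int_{\gamma_i}d\theta\ \equiv\ \pm\sum n_jh_j\pmod P .
\]
The left side is proportional to the mean turning of a leaf per return, and we show that this vanishes. By Hopf's secant argument, the turning of a simple plane arc is the sum of its windings about its two endpoints. Take an arc of a leaf, of length $L$, with endpoints on the transversal. Outside a small disc about an endpoint $e$, its winding about $e$ is at most the integral of $1/|x-e|$ along the arc. The section has length $O(r^2)$ in a disc of radius $r\ge1$, so this integral is $O(\sqrt L)$. Thus the turning is $o(L)$.
\end{proof}

\begin{corollary}\label{cor:deg}
For almost every $f$ of genus three, the chaotic pairs $(H,c)$ with a degenerate critical point or a coincidence form a set of dimension at most $1$. In particular $\dimH(\cE(f)\setminus\cE_3(f))\le1$.
\end{corollary}

\begin{proof}
Each of the following has codimension at least $2$: a critical point worse than a fold; two degenerate points; a degenerate point and a relation; two independent relations. By Lemma~\ref{lem:inc} we may discard the pairs where one of them occurs among at most six points. At the remaining pairs there is a single fold or a single coincidence, and by Theorem~\ref{thm:dyn} the chaotic component has genus $3$.

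In the case of a fold there are four inner saddles, and Lemma~\ref{lem:balance} gives a relation. In the case of a coincidence of $p$ and $q$, the ends containing $p$ or $q$ contribute at most $2$ to $2g-2=4$. So some other saddle is inner, and Lemma~\ref{lem:balance} gives a relation independent of the coincidence. Both cases have been discarded.
\end{proof}

\section{The normal form}\label{sec:normal}

In this section we prove Theorem~\ref{thm:normal}. We first describe the chaotic component by a band system, and then we reduce this system to a single interval.

Let $H\in\cE_3(f)$, and let $S\subset M_c$ be the corresponding component. Heights are always taken modulo $P$. We consider band systems whose coordinate is the height, so that all translations lie in $P$. Such a system has two \textbf{divisors} in the free abelian group on $\R/P$:
\[
 \Delta^+=\sum_{\text{bands}}[\text{top}]-\sum_{\text{intervals}}[\text{top}],\qquad
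 \Delta^-=\sum_{\text{bands}}[\text{bottom}]-\sum_{\text{intervals}}[\text{bottom}].
\]
Its \textbf{periods} are the total translations along closed chains of bands.

\begin{proposition}\label{prop:system}
$S$ has two positive inner saddles $p_1,p_2$ and two negative ones $q_1,q_2$. There is a connected band system with periods of rank $3$, all of whose components are infinite trees, such that
\begin{equation}\label{eq:div}
 \Delta^+=[h(p_1)]+[h(p_2)],\qquad \Delta^-=[h(q_1)]+[h(q_2)] .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: closing the leaves.}
Let $M'\subset\{f<c\}$ be a small perturbation of $M_c$. Choose it so that its critical points satisfy no relation and have heights different from those of $M_c$. Saddle loops persist, so $S$ continues to a subsurface $S'\subset M'$.

We claim that all regular leaves of $S'$ are closed. Otherwise $S'$ contains a minimal component. By Lemma~\ref{lem:balance} it has no inner saddle, so it has genus $1$. Filling its holes with flat discs gives a torus with non-zero class in $H_2(\T^3)$. The leaves of $S$ are unbounded and avoid $M'$, so they avoid the discs. Then $S$ is disjoint from the torus and has rank at most $2$, against Theorem~\ref{thm:dyn}.

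Collapse the boundary loops of $S'$, and let $\Gamma$ be the space of leaves. It is a connected graph with four trivalent vertices, and the height is monotone along its edges. At two vertices a leaf splits as the height increases, and at the other two a pair of leaves merges. The periods of the cycles of $\Gamma$ have rank $3$.

\emph{Step 2: the necks.}
Let $p$ be an inner saddle of $S$, and let $p'$ be the corresponding saddle of $S'$. It lies lower than $p$ if $p$ is positive, and higher if $p$ is negative. The \emph{window} of $p$ is the short interval of heights from $h(p')$, excluded, to $h(p)$, included. At each height in the window, the two branches of $M'$ near $p'$ are joined in their plane by a short segment, a \emph{neck}. The neck lies in $\{f<c\}$, except that the last one passes through $p$. The leaves of $S$ are the band sums of the leaves of $S'$ along the necks.

Consider the graph whose vertices are the points of $\Gamma$ and whose edges are the necks. Every component carries a leaf of $S$. So it is infinite, and it contains a neck from every open subinterval of every window.

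The components are trees. Indeed, suppose that there is a cycle; shifting it slightly, we may assume that it contains no last neck. Since $H$ is totally irrational, the cycle gives a closed plane curve in $\{f<c\}$ that runs once along some neck. This curve separates the two branches of $M_c$ beside that neck. Both lie on unbounded leaves, which is impossible.

In particular a neck joins two distinct leaves. So the necks of $p$ join two monotone paths of $\Gamma$, which start at the vertex $p'$ along the two edges lying on the same side of it. The positive saddles therefore correspond to the splitting vertices and the negative ones to the merging vertices.

\emph{Step 3: dead ends.}
A neck is a \emph{dead end} if one of its two sides is finite. We claim that dead ends have positive measure in every open subinterval $U$ of a window.

Suppose not, and remove the necks of $U$. By Theorem~\ref{thm:GLP}, applied before and after the removal, $\int ds/\nu(s)=|U|$ in the new graph; this integral is the measure of the set of its finite components. Almost every finite component is adjacent to at least two removed necks, and the endpoints of the removed necks have total measure $2|U|$. So almost every such endpoint lies in a finite component adjacent to exactly two removed necks. Hence almost every component of the original graph is a bi-infinite chain of trees with at most $K$ vertices each, for some $K$.

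Consider now the last neck $e$ of a positive saddle. No other window ends at its height. So each side of $e$ is a local limit of such chains from above, and it contains a bi-infinite path. The component of $e$ then contains a tripod with three infinite legs. Every finite part of it persists at slightly lower heights. But a chain contains no tripod with three legs longer than $K$. This proves the claim.

\emph{Step 4: removing the vertices of $\Gamma$.}
Very close to each $p'$ choose a dead end. Take their four heights distinct from one another and from the ends of the windows. For a small open interval of heights around each of them, delete the dead end together with its finite side. The components remain infinite trees. At every height we delete as many vertices as edges, so the new ends contribute nothing to $\Delta^\pm$.

Next to $p'$ there remains a short initial interval of necks. It stops where one of the two edges of $\Gamma$ that it joins is cut for the first time. Contract these necks. This lays the shorter edge on the longer one, and $p'$ becomes an ordinary point. After doing this at the four vertices, $\Gamma$ is a union of intervals and circles. Replace each circle by a long interval, with a band that translates by the circumference, and lift to it the bases that lay on the circle.

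We obtain a band system with the same periods. The only ends that do not cancel in $\Delta^\pm$ are the last necks, which gives~\eqref{eq:div}.
\end{proof}

A base \textbf{touches} the top or the bottom of its interval if it contains that endpoint. A \textbf{loop} is a band with both bases in the same interval. We use three moves.
\begin{itemize}
\item \emph{Trim.} If exactly one base touches an end of an interval, shorten the interval and this band until the end reaches another base.
\item \emph{Slide.} If a base lies inside a base of another band, replace it by its image under that band.
\item \emph{Merge.} Call a band \textbf{good} if one of its bases touches a top and one of its bases touches a bottom. If a good band is not a loop, glue its two intervals along it; the result is an interval.
\end{itemize}
On the graph these moves remove vertices of degree one, slide edges and contract edges. They preserve all the properties in Proposition~\ref{prop:system}. Bands of width zero are allowed.

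\begin{lemma}\label{lem:one}
These moves lead to a system with one interval and three bands, one of which is good.
\end{lemma}

\begin{proof}
Among the systems that can be reached, consider those with the least number $n$ of intervals. By~\eqref{eq:div} they have $n+2$ bands. All their good bands are loops, so no base is a whole interval. The bases cover the intervals, so trimming is possible whenever an end is touched by a single base.

Trimming terminates. Indeed, a trim at a top replaces the top $\tau_e$ of a band by a smaller number $\tau_{e'}+a$, with $a$ in a fixed finite set. In an infinite sequence of trims each $\tau_e$ has a limit $\tau_e^\infty$, and eventually only replacements with $\tau_e^\infty=\tau_{e'}^\infty+a$ occur. From then on, each trim replaces an excess $\tau_e-\tau_e^\infty$ by a smaller excess already present. This can happen only finitely often. Bottoms are treated in the same way.

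So we may assume that every end is touched by at least two bases. Join two intervals when a band touches both their tops. The resulting graph is a forest, since all components of the system are trees. A tree of this forest with $j$ vertices has $j-1$ edges and at least $2j$ bases touching its tops, so it involves at least $j+1$ bands. Hence at most one band touches no top. Likewise, at most one band touches no bottom. So at most two bands are not good, and the number $r$ of bands that are not loops is at most $2$. This proves the lemma if $n=1$.

Suppose that $n\ge2$. A loop touches each end at most once, and no base touches both ends. So an interval with $l$ loops contains at least $4-2l$ other bases. Summing over the intervals, $2r\ge4n-2(n+2-r)$. Hence $n=2$ and all these inequalities are equalities. Since $1\le r\le2$, we get $r=2$ and one loop on each interval. In the first interval $D_1$, each end is touched by the loop and by exactly one other base.

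Let $I$ be the upper base of the loop, $I'$ the other base at the top of $D_1$, and $\tau>0$ the translation of the loop. If $I\subset I'$, slide $I$ to the second interval and trim. This gives $r=3$, which is impossible. So $I'\subset I$. Slide $I'$ down by $\tau$ and trim the tops. The new system has the form just described. The bases at the bottom of $D_1$ still touch it, so the top is again touched by $I'$. Thus $D_1$ has become shorter by at least $\tau$. This could be repeated forever, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Take the system of Lemma~\ref{lem:one}, and let $b'>0$ be the translation of a good band. Lengthen the interval together with this band. Slide the bases of the other two bands by multiples of $b'$, so that the bases of the second are far apart and those of the third lie between them. Then shorten the interval and the first band to the convex hull of the bases of the second. All this adds or removes finite branches and slides edges, and it does not change the periods or the divisors.

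We now have an interval of length $d$, two good bands with translations $b$ and $b'$, and a third band of width $\ell$. By Theorem~\ref{thm:GLP}, $(d-b)+(d-b')+\ell=d$. Put $t=b+b'=d+\ell$, and shift the heights so that the interval is $[\ell,t]$. The third band has bases $[x,x+\ell]$ and $[y,y+\ell]$, and
\[
 \Delta^+=[0]+[x+\ell],\qquad \Delta^-=[\ell]+[x].
\]
By~\eqref{eq:div} these are the heights of the four inner saddles. They are distinct, so $\ell>0$. The numbers $t$, $b$ and $y-x$ generate the periods, which gives $v_1,v_2,v_3$.

Up to endpoints, $G(z)$ is the graph of this system with the vertices of $[0,\ell)$ attached as vertices of degree one. A finite component of $G(z)$ would persist under small shifts to the right, so there is none.
\end{proof}

\begin{corollary}\label{cor:upper}
For almost every $f$, $\dimH\cE_3(f)\le\delta$. For almost every $f$ of genus three, $\dimH\cE(f)\le\delta$, and the totally irrational chaotic directions of almost every level $M_c$ have dimension at most $\delta-1$.
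\end{corollary}

\begin{proof}
The point $z$ of Theorem~\ref{thm:normal} lies in $\cX$ or on a rational hyperplane. By Proposition~\ref{prop:32}, these points form a set of dimension $\delta+2$. For suitable lifts of the four saddles, $H$ and the three differences of heights are obtained from $z$ by one of countably many linear maps. So they lie in a subset of $S^2\times\R^3$ of codimension $3-\delta$. By Lemma~\ref{lem:inc}, the corresponding pairs $(H,c)$ have dimension at most $\delta$. In genus three, Corollary~\ref{cor:deg} covers the other chaotic pairs. For the last claim apply~\cite[Thm.~7.7]{Mat95} to the projection $(H,c)\mapsto c$.
\end{proof}

\section{Simple edges and slices of the Levitt set}\label{sec:edges}

In this section we show that near a simple edge a smooth surface in $\RP^4$ meets $\cX$ in chaotic directions, and we bound the dimension of this intersection from below.

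\begin{definition}\label{def:edge}
A totally irrational direction $H_0$ is a \textbf{simple edge} of $f$ if some regular level has only non-degenerate critical points and satisfies the following conditions.
\begin{enumerate}
\item[(i)] It has two minimal components $T_\pm$ of genus one which, with their holes filled by flat discs, have opposite non-zero classes in $H_2(\T^3)$.
\item[(ii)] $T_+$ and $T_-$ are adjacent along two closed curves $\beta_1,\beta_2$, and the union of their closures has rank $3$. The curve $\beta_j$ runs along a leaf from a positive saddle $p_j$ to a negative saddle $q_j$, and back along another leaf. The remaining separatrices of one of these saddles lie in $T_+$, and those of the other in $T_-$. There are no other coincidences.
\item[(iii)] Put $\ell_1=h(p_1)-h(q_1)$ and $\ell_2=h(q_2)-h(p_2)$, using lifts on the same plane curve. Under perturbation, $\beta_j$ opens into a cylinder of closed leaves when $\ell_j<0$.
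\item[(iv)] Since $\partial_c\ell_1>0>\partial_c\ell_2$, the equation $\ell_1=\ell_2$ defines a level $c(H)$ for $H$ near $H_0$. The common value $\ell(H)$ has non-zero differential at $H_0$.
\end{enumerate}
\end{definition}

If $f_0$ has a simple edge, so has almost every $f$ near $f_0$. Indeed, the curve $\{\ell=0\}$ persists. By Lemma~\ref{lem:inc}, its points that lie on a rational line or have a third coincidence form a set of dimension $0$.

\begin{example}\label{ex:cos}
Let $f=\cos x+\cos y+\cos z$, with periods $2\pi$, and let $H\parallel(a,0,1)$, $0\le a\le1$. The plane through $(0,0,\pi)$ cuts $M_0$ in the curve $\cos y=g(x)$, where $g(x)=\cos ax-\cos x$. On $[0,\pi]$ the function $g$ is non-negative and unimodal, and its maximum decreases from $2$ to $0$ as $a$ goes from $0$ to $1$. While the maximum exceeds $1$, the section contains a closed curve around the neck of $M_0$ at $(0,0,\pi)$. When it equals $1$, this curve passes through two non-degenerate saddles, exchanged by the central symmetry about $(0,0,\pi)$, and their difference of heights has non-zero derivative in $a$.

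The translation by $(\pi,\pi,\pi)$ changes the sign of $f$. It gives a second curve, of the opposite type, and it shows that $c(H)=0$. The two curves cut $M_0$ into two tori with holes, which contain no further critical points. This picture persists along an analytic curve of directions $(a(\epsilon),\epsilon,1)$ with $a$ even. The function $a$ is not constant, because for $\epsilon\ne0$ the saddles leave the plane $y=0$. So the curve contains totally irrational directions, and these are simple edges.
\end{example}

\begin{lemma}\label{lem:edge}
Near a simple edge of $f_0$ there is a smooth map $z(f,H)=(b,\ell,x,y)$, with $b,x,y\in(0,1)$, that has the following properties.
\begin{enumerate}
\item[(a)] $b$ and $a=y-x$ are affine coordinates of $H$.
\item[(b)] If $\ell>0$ and $z(f,H)\in\cX$, then $H$ is totally irrational and $M_{c(H)}$ has a minimal component of genus $3$.
\item[(c)] For each $H$, the map from $s\in\cP$ to the $1$-jet at $H$ of the two functions $\ell,x$ of $f+s$ is a submersion.
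\end{enumerate}
\end{lemma}

\begin{proof}
Collapse the boundary circles of $T_\pm$. We get two tori with minimal non-singular foliations, each with two marked points coming from $\beta_1,\beta_2$. Their first homology groups map onto the same lattice in $\Z^3$; let $v_1,v_2$ be a basis of it. Scale $H$ so that $h(v_1)=1$, and arrange $b=h(v_2)\in(0,1)$. Choose closed transversals $C_\pm$ of class $v_1$ through the marked points. The tori have opposite classes, so the return maps of $C_+$ and $C_-$ are the rotations by $b$ and $-b$.

Now perturb $f$ and $H$, and take the level $c(H)$. The holes bounded by a single saddle loop persist. If $\ell>0$, the leaves that pass between the heights of $p_j$ and $q_j$ follow one half of $\beta_j$ and change torus. So the leaves arriving at a certain arc of length $\ell$ of $C_+$ continue from an arc of the same length of $C_-$, and conversely. Choose the origins so that the arcs for $j=1$ are both $[0,\ell)$. Let those for $j=2$ be $[x,x+\ell)\subset C_+$ and $[y,y+\ell)\subset C_-$. A loop that crosses $\beta_1$ and $\beta_2$ once each has period $y-x=h(v_3)$. By the rank condition, $v_1,v_2,v_3$ are independent. This proves~(a).

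The return map to $C_+\sqcup C_-$ is the walk along the boundary of a thickening of $G(z)$. The walk goes forward along one side of the rotation edges and backward along the other. It turns around at a missing edge, and it crosses a bridge from the first side at $x+s$ to the second side at $y+s$. If $z\in\cX$, all components of $G(z)$ are infinite trees, so there is no closed leaf. A saddle loop would have closed leaves next to it, and rational independence excludes connections between distinct saddles. So the foliation of the genus three surface formed by the two tori is minimal. This proves~(b).

Translating $f$ near a saddle by a vector $\tau$ adds $H\cdot\tau$ to its height. Translate near $q_1,p_1,p_2,q_2$ by $0,\tau,\tau',\tau+\tau'$ respectively. Then $c(H)$ does not change, while $\ell$ and $x$ change by $H\cdot\tau$ and $H\cdot\tau'$. These are arbitrary affine functions of $(b,a)$. Finally, the first variation of the height of a saddle $p$ in a direction $\phi$ is $\mp|H|\,\phi(p)/|\nabla f(p)|$. So the variation of the $1$-jets of $\ell$ and $x$ depends only on the $1$-jets of $\phi$ at four points, and these are realized in $\cP$. This proves~(c).
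\end{proof}

We use the slicing method of Marstrand and Mattila in the following form; see the proofs of~\cite[Thms.~9.7 and 10.7]{Mat95}.

\begin{lettertheorem}\label{thm:slice}
Let $\mu$ be a probability measure whose support $X\subset\R^4$ has diameter at most $C$, and let $\pi\colon X\to\R^2$ be continuous. Suppose that $\alpha>0$ and
\[
 K=\liminf_{r\to0}\ r^{-2}\iint_{|\pi Z-\pi Z'|\le r}|Z-Z'|^{-\alpha}\,d\mu(Z)\,d\mu(Z')<\infty .
\]
Then the $u\in\R^2$ with $\dimH\pi^{-1}(u)\ge\alpha$ form a set of measure at least $1/(C'K)$, where $C'$ depends only on $C$ and $\alpha$.
\end{lettertheorem}

Indeed, $\pi_*\mu$ has a density with squared $L^2$ norm $O(K)$, and by Fatou's lemma almost all its conditional measures have finite $\alpha$-energy.

For $f=f_0+s$ let $\Sigma_s$ be the surface $\{z(f,H)\}$. Consider a point of it where $\ell=0$ and $\partial_a\ell\neq0$, and let $b_0$ be its first coordinate. Near this point, $\Sigma_s$ is a graph
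\begin{equation}\label{eq:graph}
 (x,y)=u+V(b-b_0,\ell)+O\bigl(|(b-b_0,\ell)|^2\bigr),
\end{equation}
where $u\in\R^2$ and $V$ is a $2\times2$ matrix. By Lemma~\ref{lem:edge}(c), the map $s\mapsto(u,V)$ is a submersion. So we can use coordinates $s=(u,V,w)$, ranging in a small box.

\begin{proposition}\label{prop:lower}
For almost every $s$ in this box, $\Sigma_s\cap\cX$ has dimension at least $\delta$ in every neighbourhood of the point $(b_0,0,u)$.
\end{proposition}

\begin{proof}
Fix $0<\alpha<\delta$. By Proposition~\ref{prop:32} we can choose $\gamma$ with $\max(3,\alpha+2)<\gamma<\dimH\cX$. The set $\cX$ is Borel. By Frostman's lemma, a compact set $X_0\subset\cX$ carries a probability measure $\mu_0$ that gives mass at most $Cr^\gamma$ to balls of radius $r$. Fix also $w$. The constants below do not depend on $n$, $k$ or $k'$.

\emph{Step 1: a grid of copies.}
Let $n$ be a large prime, and choose $m$ with $|m/n-b_0|\le1/n$. As $k$ and $k'$ vary, the points $u_*=(-km/n,-k'm/n)$ run over the whole grid $\frac1n\Z^2$ modulo $1$. For each $u_*$ near the range of $u$, Lemma~\ref{lem:R} gives a copy $R(X_0)\subset\cX$. On it we use the coordinates
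\[
 Z=\bigl(n^2(b-m/n),\ n\ell,\ n((x,y)-u_*)\bigr)=(Z_1,Z_\perp)\in\R\times\R^3 .
\]
By~\eqref{eq:R}, the image of the point $(b,\ell,x,y)\in X_0$ has coordinates
\[
 Z=\frac{\bigl(b,\ \ell,\ x-\frac kn b,\ y-\frac{k'}nb\bigr)}{1+(n'/n-1)\,b}.
\]
These maps are uniformly bi-Lipschitz. So the image $\mu$ of $\mu_0$ has bounded support and gives mass at most $Cr^\gamma$ to balls of radius $r$.

For $r\le\rho$, the set of $Z'$ with $|Z-Z'|\le\rho$ and $|Z_\perp-Z'_\perp|\le r$ is covered by $C\rho/r$ balls of radius $r$. Summing over dyadic $r\le\rho\le C$, and using $\gamma>3$ and $\gamma>\alpha+2$, we get
\begin{equation}\label{eq:energy}
 \iint\frac{d\mu(Z)\,d\mu(Z')}{|Z-Z'|^{\alpha}\,|Z_\perp-Z'_\perp|^{2}}\ \le\ C\sum_{r\le\rho}\rho^{1-\alpha}r^{\gamma-3}\ \le\ C .
\end{equation}

\emph{Step 2: slicing one copy.}
For $z$ in the copy, let $\pi_V(z)$ be the value of $u$ for which $z\in\Sigma_{(u,V,w)}$. It exists by the implicit function theorem, and $|\pi_V(z)-u_*|\le C/n$. By~\eqref{eq:graph}, for two points of the copy,
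\[
 \pi_V(z)-\pi_V(z')=(x-x',y-y')-V(b-b',\ell-\ell')+O\bigl(|z-z'|/n\bigr),
\]
and the same error bound holds for the derivatives in $V$. If $|(b-b',\ell-\ell')|$ is a small multiple of $|z-z'|$, this difference has norm at least $\frac12|z-z'|$. Otherwise it is a submersion in $V$, with derivative of order $|z-z'|$ along a fixed $2$-plane. In both cases
\[
 \bigl|\{V:\ n|\pi_V(z)-\pi_V(z')|\le r\}\bigr|\ \le\ \frac{Cr^2}{n^2|z-z'|^2}\ \le\ \frac{Cr^2}{|Z_\perp-Z'_\perp|^2}.
\]
Let $K(V)$ be the quantity of Theorem~\ref{thm:slice} for $\mu$ and the map $n\pi_V$. By~\eqref{eq:energy} and Fatou's lemma, $\int K(V)\,dV\le C$.

Let $\eta>0$, and call $V$ \emph{exceptional for $u_*$} if $K(V)>C/\eta$. These $V$ have measure at most $\eta$. For every other $V$, Theorem~\ref{thm:slice} gives a set of values of $u$, of measure at least $\eta/(Cn^2)$ and within $C/n$ of $u_*$, for which $\dimH(\Sigma_s\cap R(X_0))\ge\alpha$.

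\emph{Step 3: the density argument.}
Fix $n_0$. Let $F$ be the Borel set of the $(u,V)$ for which $\Sigma_s$ meets each copy with $n\ge n_0$ in a set of dimension less than $\alpha$. For almost every $(u,V)\in F$, the point $u$ is a density point of the section of $F$ at $V$. By Step~2, $V$ is then exceptional for the grid point nearest to $u$, for all large $n$. For each $n$, the pairs $(u,V)$ with this last property have measure at most $C\eta$. By Fatou's lemma, $|F|\le C\eta$, and since $\eta$ is arbitrary, $F$ is null.

The points of $\Sigma_s$ in a copy with $n\ge n_0$ lie within $C/n_0$ of $(b_0,0,u)$. Let $n_0\to\infty$ and $\alpha\to\delta$, and apply Fubini's theorem in $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The upper bound is in Corollary~\ref{cor:upper}. Fix $f_0$. The simple edges of all the functions $f_0+s$ are covered by countably many of the neighbourhoods of Lemma~\ref{lem:edge}. By Lemma~\ref{lem:edge}(c) and Sard's theorem, for almost every $s$ the zeros of $\partial_a\ell$ on the curve $\{\ell=0\}$ are isolated. So $U$ contains a point of this curve where $\partial_a\ell\ne0$ and $b$ is rational. Countably many boxes cover the pairs formed by $s$ and such a point.

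By Proposition~\ref{prop:lower}, for almost every $s$ the directions $H\in U$ with $z(f,H)\in\cX$ have dimension at least $\delta$. By Lemma~\ref{lem:edge}(b), they lie in $\cE_3(f)$ unless the level $c(H)$ has a coincidence. A coincidence is independent of the relation $\ell_1=\ell_2$. So, by Lemma~\ref{lem:inc}, the exceptions have dimension at most $1<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:local}, and the upper bound is Corollary~\ref{cor:upper}. A small perturbation of the function of Example~\ref{ex:cos} is a Morse function with eight critical points, so it has genus three. Almost every such perturbation has a simple edge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS16} A.~Avila, P.~Hubert and A.~Skripchenko, \emph{On the Hausdorff dimension of the Rauzy gasket}, Bull. Soc. Math. France \textbf{144} (2016), 539--568.

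\bibitem{BF95} M.~Bestvina and M.~Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem{DLsurvey} R.~De Leo, \emph{A survey on quasiperiodic topology}, arXiv:1711.01716.

\bibitem{DL26} R.~De Leo, \emph{The Levitt--Yoccoz gasket: dynamics, Hausdorff dimension and norm exponent}, 2026, arXiv:2611.15996.

\bibitem{DD09} R.~De Leo and I.~A. Dynnikov, \emph{Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$}, Geom. Dedicata \textbf{138} (2009), 51--67.

\bibitem{Dyn97} I.~A. Dynnikov, \emph{Semiclassical motion of the electron. A proof of the Novikov conjecture in general position and counterexamples}, Amer. Math. Soc. Transl. (2) \textbf{179} (1997), 45--73.

\bibitem{Dyn99} I.~A. Dynnikov, \emph{The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron}, Russian Math. Surveys \textbf{54} (1999), 21--59.

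\bibitem{Dyn08} I.~A. Dynnikov, \emph{Interval identification systems and plane sections of 3-periodic surfaces}, Proc. Steklov Inst. Math. \textbf{263} (2008), 65--77.

\bibitem{GLP94} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. \textbf{87} (1994), 403--428.

\bibitem{HSY92} B.~R. Hunt, T.~Sauer and J.~A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem{JLPX} Y.~Jiao, J.~Li, W.~Pan and D.~Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: variational principles and applications}, Int. Math. Res. Not. (2024), 13015--13045.

\bibitem{Jur26} N.~Jurga, \emph{Hausdorff dimension of the Rauzy gasket}, J. Eur. Math. Soc. (2026), arXiv:2312.04999.

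\bibitem{Lev93} G.~Levitt, \emph{La dynamique des pseudogroupes de rotations}, Invent. Math. \textbf{113} (1993), 633--670.

\bibitem{Mal24} A.~Ya. Maltsev, \emph{On the Novikov problem for superposition of periodic potentials}, arXiv:2409.09759.

\bibitem{MN04} A.~Ya. Maltsev and S.~P. Novikov, \emph{Dynamical systems, topology, and conductivity in normal metals}, J. Stat. Phys. \textbf{115} (2004), 31--46.

\bibitem{MN19} A.~Ya. Maltsev and S.~P. Novikov, \emph{Topological integrability, classical and quantum chaos, and the theory of dynamical systems in the physics of condensed matter}, Russian Math. Surveys \textbf{74} (2019), arXiv:1811.08160.

\bibitem{MS91} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem{Mat95} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

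\bibitem{Skr12} A.~Skripchenko, \emph{Symmetric interval identification systems of order three}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 643--656.

\end{thebibliography}

\end{document}
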